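\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{{\bf Proposition}}[section]
\newtheorem{lemma}[propo]{{\bf Lemma}}
\newtheorem{theor}[propo]{{\bf Theorem}}
\newtheorem{ex}{{\sc Example}}[section]
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Der}{\mathop{\rm Der}\nolimits}
\newcommand{\cd}{\mathop{\rm cd}\nolimits}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\bigskip}

\begin{document}

\begin{center} LIE $A$-ALGEBRAS WITHOUT SOLVABILITY \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
A Lie $A$-algebra is a finite-dimensional Lie algebra having no non-abelian nilpotent subalgebra. Towers proved that a solvable one splits over every term of its derived series, and that all of its ideals respect the resulting decomposition. We determine the fields $F$ over which solvability can be dropped, apart from some small characteristics.

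In characteristic other than $2$ and $3$, the whole theorem holds for all Lie $A$-algebras if and only if $F$ has characteristic zero or is perfect of cohomological dimension at most one. In characteristic $p>5$, the splitting alone holds for all Lie $A$-algebras if and only if $F$ has cohomological dimension at most one and $[F:F^p]\le p$. We also show that, in every prime characteristic, the derived length of solvable Lie $A$-algebras is bounded only when $F$ is algebraically closed.
\end{abstract}

\section{Introduction}

Lie $A$-algebras, the finite-dimensional Lie algebras in which every nilpotent subalgebra is abelian, take their name from the finite groups with abelian Sylow subgroups. Over a finite field of characteristic greater than three they generate exactly the residually finite varieties of Lie algebras \cite{ps}. The solvable ones have been described by Drensky \cite{dren} and Towers \cite{tow}.

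Let $L^{(\infty)}$ be the last term of the derived series of $L$, and let $n$ be least with $L^{(n)}=L^{(\infty)}$. A {\em standard decomposition} of $L$ consists of $A_n=L^{(\infty)}$ together with abelian subalgebras $A_{n-1},\ldots,A_0$ such that
\begin{itemize}
\item[(a)] $L^{(i)}=A_n\dotplus\ldots\dotplus A_i$, and $A_{i-1}+\ldots+A_0$ is a subalgebra, for $0\le i\le n$; and
\item[(b)] $I=(I\cap A_n)\dotplus\ldots\dotplus(I\cap A_0)$ for every ideal $I$ of $L$.
\end{itemize}
By (a), such an algebra splits over every $L^{(i)}$. We write $\cd F$ for the cohomological dimension of the absolute Galois group of $F$. The earlier results closest to ours are these.

\begin{theor}\label{t:known}
Let $L$ be a Lie $A$-algebra over a field $F$, with nilradical $N$.
\begin{itemize}
\item[(i)] If $L$ is solvable, then $Z(L)\cap L^2=0$, and $L$ has a standard decomposition in which $Z(L^{(i)})=N\cap A_i$ for $i<n$.
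\item[(ii)] If $L$ is solvable and $F$ is algebraically closed, then $L^{(3)}=0$.
\item[(iii)] If $F$ is perfect of characteristic $\ne2,3$ and $\cd F\le1$, then $Z(L)\cap L^2=0$, and $L$ has a Levi subalgebra which is a form of a direct sum of copies of $sl_2$.
\end{itemize}
\end{theor}
\pf (i) See \cite[Section 3]{tow}. (ii) See \cite{dren} or \cite[Theorem 6.2]{tow}. (iii) See \cite{ps}. For \cite{dren} and \cite{ps} we follow the account in \cite{tow}. Perfectness is not mentioned in \cite[Theorem 1.1(iii)]{tow}, but Example \ref{e:vir} below shows that it has to be understood there. \eop

The decomposition in (i) has since been extended to a wider class of solvable Lie algebras \cite{tow2} and to solvable Leibniz algebras \cite{tow3}. Our aim is to remove the solvability. Whether this is possible depends on the field, and the answer is different for the two halves of the theorem.

\begin{theor}\label{t:A}
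For a field $F$ of characteristic $\ne2,3$ the following are equivalent:
\begin{itemize}
\item[(i)] every Lie $A$-algebra over $F$ has a standard decomposition;
\item[(ii)] $Z(L)\cap L^2=0$ for every Lie $A$-algebra $L$ over $F$;
\item[(iii)] $F$ has characteristic zero, or $F$ is perfect and $\cd F\le1$.
\end{itemize}
\end{theor}

\begin{theor}\label{t:B}
Let $F$ have characteristic $p>5$, or be perfect of characteristic $p=5$. Then every Lie $A$-algebra over $F$ splits over each term of its derived series if and only if $\cd F\le1$ and $[F:F^p]\le p$.
\end{theor}

\begin{theor}\label{t:C}
Let $F$ be a field of prime characteristic which is not algebraically closed. Then there are solvable Lie $A$-algebras over $F$ of every derived length.
\end{theor}

For instance, let $p>5$. Over finite fields the whole of Towers' decomposition survives, over $\overline{\mathbb F}_p(t)$ only the splitting does, and over $\mathbb F_p(t)$ even the splitting fails. Theorem \ref{t:A} includes a converse, in prime characteristic, to the result of Premet and Semenov. Theorem \ref{t:C} does the same for Drensky's. We do not settle Theorems \ref{t:A} and \ref{t:B} in characteristics $2$ and $3$, although $\cd F\le1$ is shown to be necessary there too. In characteristic $5$ the only case of Theorem \ref{t:B} left open is $\cd F\le1$, $[F:F^5]=5$.

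Section two contains some lemmas on modules and minimal ideals. In section three we find the simple $A$-algebras over the relevant fields; when the field is imperfect, forms of the Witt algebra appear alongside $sl_2$. The decomposition theorems are proved in section four. The examples in section five show that their hypotheses are necessary, and section six deals with derived length.

Lie algebras and modules are finite-dimensional over $F$ unless stated otherwise. We use $\oplus$ for direct sums of algebras and $\dotplus$ for those of vector spaces. The centre of $L$ is $Z(L)$, the centraliser of $S$ in $L$ is $Z_L(S)$, and $V^S$ is the space of invariants of an $S$-module $V$.

\section{Preliminary results}

Subalgebras, factor algebras and direct sums of $A$-algebras are $A$-algebras \cite[Section 2]{tow}. Call an $L$-module $V$ an {\em $A$-module} if $x^2v=0$ implies $xv=0$ for $x\in L$, $v\in V$. This says that no element of $L$ has $0$ as a repeated root of its minimal polynomial on $V$, so the property passes to submodules and factor modules.

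\begin{lemma}\label{l:amod}
Let $L$ be a Lie $A$-algebra.
\begin{itemize}
\item[(i)] Every abelian ideal of $L$ is an $A$-module.
\item[(ii)] If $V$ is an $A$-module, then $L\ltimes V$ is an $A$-algebra.
\end{itemize}
\end{lemma}
\pf (i) If $[x,[x,v]]=0$, then $x$, $v$ and $[x,v]$ span a nilpotent subalgebra.

(ii) Let $U$ be a nilpotent subalgebra of $L\ltimes V$. Its image $H$ in $L$ is abelian. In the Fitting decomposition $V=V_0\dotplus V_1$ relative to $H$ we have $HV_0=0$, so $U^2\subseteq HV\subseteq V_1$. Also $U\cap V\subseteq V_0$. Hence $U^2=0$. \eop

The first step of the next proof is a case of a result of Maksimenko \cite{mak}.

\begin{lemma}\label{l:minimal}
Let $L$ be a Lie $A$-algebra with zero radical, in characteristic $\ne2$. Then every minimal ideal $I$ of $L$ is simple.
\end{lemma}
\pf The nilradical $N$ of $I$ is abelian. Let $D\in\Der I$, so that $J=N+DN$ is an ideal of $I$, and let $a,b,c\in N$. Applying $D^2$ to $[a,b]=0$ gives $[Da,Db]\in N$, so $J^2\subseteq N$. Commuting the equation $(\ad_Ia)(\ad_Ib)=0$ twice with $D$ and evaluating at $c$ gives $[Da,[Db,c]]=0$. Thus $J$ is nilpotent and $DN\subseteq N$. So $N$ is an ideal of $L$, and $N=0$. A minimal ideal of $I$ is therefore perfect. It is then stable under $\Der I$, and so equals $I$. \eop

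Call a Lie algebra {\em isotropic} if it is perfect and is generated as an ideal by its ad-nilpotent elements.

\begin{lemma}\label{l:fit}
Let $S$ be isotropic, of characteristic $p>0$, and let $V$ be an $S$-module whose composition factors are $A$-modules. Then $V=V^S\dotplus SV$, the module $SV$ has no trivial composition factor, and $H^2(S,SV)=0$. Moreover $V^S$ is the common Fitting null component of the ad-nilpotent elements of $S$.
\end{lemma}
\pf We may assume that $V$ is indecomposable. Let $q\ge\dim S$ be a power of $p$. If $x$ is ad-nilpotent, then $x^q$ is central in $U(S)$, so it is nilpotent or invertible on $V$.

Suppose that some such $x^q$ is invertible. Then $V=SV$ has no trivial composition factor. Also $H^2(S,V)=0$, because central elements of the augmentation ideal annihilate cohomology. Otherwise each such $x$ is nilpotent, and hence zero, on every composition factor. All these factors are then trivial, and $SV=0$ since $S$ is perfect. \eop

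\section{Simple and semisimple Lie $A$-algebras}

In this section $F$ has characteristic $p$ and algebraic closure $k$, and satisfies
$$p>3,\qquad \cd F\le1,\qquad [F:F^p]\le p,\qquad F\hbox{ is perfect if }p=5.\eqno(*)$$
These conditions pass to finite extensions. In characteristic $p$, we have $\cd F\le1$ exactly when the Brauer group of every finite extension is $p$-primary \cite[II.2--3]{serre}. By the classification theorem of Block, Wilson, Strade and Premet \cite{pst}, a simple Lie algebra over $k$ is classical, of filtered Cartan type or, if $p=5$, of Melikian type. Put $L_k=L\otimes_Fk$.

\begin{lemma}\label{l:class}
If $L$ is an $A$-algebra and $L_k$ is classical simple, then $L\cong sl_2(F)$.
\end{lemma}
\pf Since $p>3$, the algebra $L_k$ has the same automorphism group scheme as the adjoint group of its type. So $L$ is the derived algebra of the Lie algebra of an absolutely simple adjoint $F$-group $\mathbf G$ (see \cite{sel}). It suffices to show that $\mathbf G$ is quasi-split: the unipotent radical of a Borel subgroup then gives a nilpotent subalgebra of $L$, which is abelian only in type $A_1$. For perfect $F$ this is Steinberg's theorem \cite[1.9]{st}, so let $p>5$.

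Suppose first that $\mathbf G$ is not of type $A$. We argue as in \cite[\S4]{serre2}. The group $\mathbf G$ is obtained from a quasi-split adjoint group by twisting with a class in $H^1(F,\mathbf T)$, for some maximal $F$-torus $\mathbf T$ of the latter (\cite[11.1]{st}, \cite[8.6]{bs}). The group $H^1(F,\mathbf T)$ has finite exponent. It is $\ell$-divisible for each prime $\ell\ne p$, as $H^2(F,\mathbf T[\ell])=0$, so it is a $p$-group.

A Sylow $p$-subgroup of the automorphism group of the root system permutes a basis of a sublattice of $2$-power index in the root lattice. Indeed it is trivial for $G_2,F_4,E_6$; for $B,C,D,E_8$ use the vectors $2\epsilon_i$; and for $E_7$ use the roots $\epsilon_i-\epsilon_8$ of a subsystem $A_7$. Hence, over an extension of degree prime to $p$, there is an isogeny of $2$-power degree from $\mathbf T$ to a quasi-trivial torus. By Hilbert's Theorem 90 and corestriction, $H^1(F,\mathbf T)=0$, as required.

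In type $A$ there is a central simple $K$-algebra $B$ such that either $K=F$ and $\mathbf G=PGL_1(B)$, or $K/F$ is a quadratic field extension and $\mathbf G=PGU(B,\tau)$ for a unitary involution $\tau$. Then $L$ is the image, modulo scalars, of the elements of reduced trace zero, required to be $\tau$-skew in the second case.

In that case all unitary $K/F$-involutions of $B$ are conjugate. For they correspond to rank one hermitian forms over $(B,\tau)$. By Steinberg's theorem any two of these become isomorphic over the perfect closure of $F$, and so over an extension of odd degree. By \cite{bl} they are isomorphic over $F$. In particular, in both cases $\mathbf G$ is quasi-split if $B$ is split.

Suppose that $B$ has exponent $q>1$. Then $q$ is a power of $p$, and $B$ is split by $K^{1/q}$, which has degree at most $q$ over $K$. So $B$ has index $q$, and $K^{1/q}$ has degree $q$ and embeds in $B$. Thus there is $y\in B$ with $y^p\in F\setminus F^p$. The derivation $d/dy$ of $K(y)$ extends to an inner derivation of $B$, so $[x,y]=1$ for some $x\in B$.

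In the first case put $\iota=1$. In the second, choose a non-zero skew $\iota\in K$. The involution of $K(y)$ which fixes $y$ and is non-trivial on $K$ extends to $B$ \cite[(4.14)]{kmrt}, so we may assume that $\tau y=y$, and replace $x$ by $(x-\tau x)/2$. The elements $x,\iota y,\iota y^2$ are commutators in $B$, so they have trace zero. Their images span a Heisenberg subalgebra of $L$, a contradiction. \eop

We recall some facts about a simple algebra of filtered Cartan type over $k$; see \cite[Chapter 4 and Theorem 7.1.2]{str} and \cite[Section 3]{pst}.
\begin{itemize}
\item[(C1)] Its standard filtration is canonical, and so is invariant under semilinear automorphisms. If $G$ is the associated graded algebra, then $X=G^{(\infty)}$ has zero centraliser in $G$, has the same lowest degree as $G$, and is one of ${\rm W}(m;\underline n)$, ${\rm S}(m;\underline n)^{(1)}$ $(m\ge3)$, ${\rm H}(m;\underline n)^{(2)}$, ${\rm K}(m;\underline n)^{(1)}$, with the standard grading.
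\item[(C2)] Every homogeneous derivation of $X$ of negative degree has the form $(\ad u)^{p^j}$, with $u\in X$ homogeneous. By (C1) the same holds for $G$. So such a derivation is the leading term of a derivation of the filtered algebra.
\end{itemize}
A Melikian algebra also has a canonical filtration. In all cases the positive part of the graded algebra is non-abelian.

We calculate in $X$ by means of a Lie algebra $P$ which is also a module over the divided power algebra $\mathcal O=\mathcal O(m;\underline n)$. In type W take $P=X$. Otherwise take $P=\mathcal O$, with the following bracket:
\begin{itemize}
\item in type S, $\{f,g\}=\partial_if\,\partial_jg-\partial_jf\,\partial_ig$, for a pair $i\ne j$ of our choice;
\item in type H, the Poisson bracket $\{f,g\}$;
\item in type K, $\{f,g\}+\Delta(f)\partial_mg-\Delta(g)\partial_mf$. Here $\{\,,\}$ is the Poisson bracket in $x_1,\ldots,x_{m-1}$, $\Delta=2-\sum_{i<m}x_i\partial_i$, and $x_m$ has degree two.
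\end{itemize}
In these three types, passing from a function to its vector field is a homomorphism with central kernel which lowers degree by two. It sends into $X$ every function not involving the top monomial of $\mathcal O$. Each function whose image we need below is a function of one variable times a polynomial of degree less than $p-1$ in $x_1,\ldots,x_m$, or a bracket of such functions, so its image lies in $X$. A {\em linear form} is an element of $\mathcal O$ of degree one.

In every type $[z^af,z^bg]=z^{a+b}[f,g]+z^{a+b-1}(a\beta+b\gamma)$ for $z\in\mathcal O$ and $f,g\in P$, where $\beta,\gamma$ do not depend on $a,b$. Consequently
\begin{equation}\label{eq:cycle}
3[z^2f,z^{p-2}g]-2[z^3f,z^{p-3}g]=z^p[f,g].
\end{equation}
This remains true after adjoining an indeterminate to $k$.

Forms of Cartan type algebras are studied in general in \cite{skr}, but a direct argument suffices here. The map $\sigma$ below is Gerstenhaber's squaring cocycle, which Viviani used to describe deformations of restricted Cartan type algebras (see \cite{viv}).

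\begin{lemma}\label{l:cartan}
If $L$ is an $A$-algebra and $L_k$ is simple and not classical, then $F$ is imperfect and $L_k\cong{\rm W}(1;1)$.
\end{lemma}
\pf Let $E$ be the smallest extension of $F$ over which the standard filtration of $L_k$ is defined. It is finite, and purely inseparable because the filtration is canonical. As $[F:F^p]\le p$, we have $E=F(t)$ with $t^q\in F$, where $q=[E:F]$. Let $T=L\otimes_FE$, with filtration $(T_i)$. The subalgebra $U=L\cap T_1$ is nilpotent, and so abelian. Since $T_1$ is not abelian, $q>1$. Hence $F$ is imperfect, $p>5$, and $L_k$ is of Cartan type.

For $j<q$ define an $F$-linear map $\delta_j$ on $E$ by $\delta_j(t^i)=\binom ijt^{i-j}$, and let it act on $T$ through the second factor. Put $\delta=\delta_1$. Then $\delta^p=0$, $\delta_j=\delta^j/j!$ for $j<p$, and $\delta_j[u,v]=\sum_i[\delta_iu,\delta_{j-i}v]$.

The {\em order} of a map on $T$ is the least $c\ge0$ such that it sends each $T_i$ into $T_{i-c}$. A $\delta$-stable $E$-subspace is defined over $F(t^p)$, so $\delta$ has order $d>0$. It induces a non-zero $E$-linear derivation $D$ of ${\rm gr}\,T$ of degree $-d$, with $D^p=0$. Extend $D$ to $G={\rm gr}\,T\otimes_Ek$. By (C2), $D$ comes from a derivation of $\mathcal O$, again denoted by $D$. This acts on $P$ as a Lie derivation, with $D(zf)=D(z)f+zD(f)$. Some scalar multiple $y$ of some $x_i^{(p^j)}$ satisfies $Dy=1$. It has degree $d$, and $y^p=0$.

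\medskip
{\it Step 1: $q=p$.} Suppose that $q>p$. Choose $\theta\in\Der_ET$ so that $\phi=\delta_p-\theta$ has least possible order $c$. We have
$$\phi[u,v]-[\phi u,v]-[u,\phi v]=\sum_{0<i<p}[\delta_iu,\delta_{p-i}v],$$
and $u\mapsto\phi(\lambda u)-\lambda\phi(u)$ has order less than $pd$ for each $\lambda\in E$. If $c>pd$, then $\phi$ induces an $E$-linear derivation of ${\rm gr}\,T$ of degree $-c$. By (C2) this is the leading term of a derivation over $k$, and hence of one over $E$, since the condition is linear. Subtracting it lowers $c$. So $c\le pd$, and $\phi$ induces a linear map $\Phi$ of $G$ with
\begin{equation}\label{eq:cob}
\Phi[u,v]-[\Phi u,v]-[u,\Phi v]=\sigma(u,v):=\sum_{0<i<p}\frac{[D^iu,D^{p-i}v]}{i!\,(p-i)!}.
\end{equation}

In type W put $f=\partial_1$, $g=x_1\partial_1$. Otherwise choose linear forms $v,w$ with $Dv=0$ and $\{v,w\}=1$. Put $f=v$, $g=vw$ in types S and H, and $f=v$, $g=w$ in type K. In each case $D^2f=D^2g=0$ in $P$, the images of $f$ and $g$ have degree at least $-1$, and the image of $[f,g]$ is non-zero and of the lowest degree in $G$.

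Let $\epsilon$ be an indeterminate and put $e(u)=\sum_{i<p}\epsilon^iD^iu/i!$. Then $\sigma(u,u')$ is the coefficient of $\epsilon^p$ in $[e(u),e(u')]$. For $a\le p-2$ we have $e(y^af)=(y+\epsilon)^ae(f)$, and likewise for $g$. So (\ref{eq:cycle}), with $z=y$ and then $z=y+\epsilon$, gives
$$3[y^2f,y^{p-2}g]-2[y^3f,y^{p-3}g]=0,$$
$$3\sigma(y^2f,y^{p-2}g)-2\sigma(y^3f,y^{p-3}g)=[f,g].$$
The four arguments have positive degree in $G$. By (\ref{eq:cob}), $[f,g]\in[G,\sum_{i>0}G_i]$. But this space has no component of the lowest degree, a contradiction.

\medskip
{\it Step 2: identifying $X$.} Now $L=\ker\delta\supseteq\delta^{p-1}T$. A homogeneous element of positive degree in $D^{p-1}({\rm gr}\,T)$ is thus the leading term of an element of $U$. So the positive part of $D^{p-1}G$ is abelian. If $f\in P$ and $Df=0$, then $f=-D^{p-1}(y^{p-1}f)$. Each of the following pairs of non-commuting elements therefore gives a contradiction.
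\begin{itemize}
\item In type W, if $D$ kills a linear form $v\ne0$, take $v^2\partial_i$ and $v^3\partial_i$, where $\partial_iv\ne0$.
\item In the other types, if $D$ kills linear forms $v,w$ with $\{v,w\}\ne0$, take $v^3$ and $w^3$. In type S the bracket can always be chosen so that this applies.
\item In type K with $d=1$, we have $D=\ad v$ for a linear form $v$. Let $\{v,w\}=1$ and take $v^3$ and $v(x_m-vw)$. Both are killed by $D$, and their bracket is $-4v^4$.
\end{itemize}
Since $D$ kills a hyperplane of linear forms, and all of them if $d>1$, we are left with $d=1$ and $X={\rm W}(1;n)$ or ${\rm H}(2;\underline n)^{(2)}$.

Consider the second possibility. Let $v\ne0$ be a linear form with $Dv=0$, so that $\{v,y\}\ne0$. The space $D^{p-1}X_{p-1}$ is defined over $E$, contains $v^2$, and lies in $X_0\cap\ker D=kv^2$. So some $s\in L\cap T_0$ has as its leading term a non-zero multiple of $v^2$. Then $\ad s$ is nilpotent, so $Fs+U$ is nilpotent and $[s,U]=0$. Every $u\in T_p$ equals $-\sum_{i<p}t^i\delta^{p-1}(t^{p-1-i}u)$, which lies in $EU$. Hence $v^2$ centralises $X_p$. This is false, as $\{v^2,y^{p-1}v^3\}$ is a non-zero multiple of $y^{p-2}v^4$.

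Thus $X={\rm W}(1;n)$, and $D^p=0$ forces $n=1$. A filtered algebra of type W is isomorphic to its graded algebra, so $L_k\cong{\rm W}(1;1)$. \eop

For any field $E$ of characteristic $p>3$ and $a\in E\setminus E^p$, put $\mathcal W(E,a)=\Der_EE(t)$, where $t^p=a$. It is spanned by the elements $e_i=t^{i+1}\,d/dt$, $i\in\mathbb Z$, which satisfy $[e_i,e_j]=(j-i)e_{i+j}$ and $e_{i+p}=ae_i$.

\begin{theor}\label{t:simple}
A simple Lie $A$-algebra over a field $F$ satisfying $(*)$ is isomorphic to $sl_2(E)$ or to $\mathcal W(E,a)$, for a finite extension $E$ of $F$. In particular it is isotropic.
\end{theor}
\pf It is a central simple $A$-algebra over its centroid $E$, so Lemmas \ref{l:class} and \ref{l:cartan} apply over $E$. Every $E$-form of ${\rm W}(1;1)$ is the derivation algebra of some $E[t]/(t^p-a)$ \cite{as,wat}. Here $a\notin E^p$, because the split form is not an $A$-algebra. Finally, the standard element $e$ of $sl_2(E)$ and the element $e_{-1}$ of $\mathcal W(E,a)$ are ad-nilpotent. \eop

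\begin{theor}\label{t:ss}
Let $L$ be a Lie $A$-algebra with zero radical over a field satisfying $(*)$. Then $L=W\oplus(sl_2(\Lambda)\rtimes B)$, where $W$ is a direct sum of algebras $\mathcal W(E,a)$, $\Lambda$ is a product of finite extensions of $F$, and $B$ is an abelian subalgebra of $\Der_F\Lambda$. If $F$ is perfect, then $W=B=0$.
\end{theor}
\pf By Lemma \ref{l:minimal}, $\bigoplus S_i\subseteq L\subseteq\bigoplus\Der_FS_i$ with each $S_i$ simple. A derivation $\theta$ of $S_i$ induces a derivation $\theta'$ of its centroid $E$. The $E$-linear derivations of $sl_2(E)$ are inner, so $\Der_Fsl_2(E)=sl_2(E)\rtimes\Der_FE$.

Every $F$-derivation $\theta$ of $\mathcal W(E,a)$ is inner. Indeed, after subtracting an inner derivation we have $\theta e_0=\lambda e_0$ with $\lambda\in E$. Then $(i-\ad e_0)\theta e_i=i\lambda e_i$. As $\ad e_0$ is diagonalisable, $\lambda=0$ and $\theta e_i=\lambda_ie_i$ with $\lambda_i\in E$. Moreover $\lambda_{i+j}=\lambda_i+\lambda_j$ whenever $i\not\equiv j\pmod p$. Taking $j=\pm1$ gives $\lambda_i=i\lambda_1$ for all $i\in\mathbb Z$. So $\theta'(a)e_0=\theta e_p=0$. Since $E=E^p(a)$, we get $\theta'=0$ and $\theta=\ad(\lambda_1e_0)$.

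It remains to show that the projection $C$ of $B$ to each $\Der_FE$ is abelian. The algebra $Ee\rtimes C$ is a section of $L$, so $E$ is an $A$-module for $C$. If $0\ne D\in C$, then $\Der_FE=ED$ because $[E:E^p]\le p$, and $[D,\lambda D]=D(\lambda)D$. Hence $C$ is an $A$-module over itself. So in every section of $C$ the ad-nilpotent elements are central. By Lemma \ref{l:minimal} and Theorem \ref{t:simple}, $C$ is solvable. Its nilradical is central and contains its own centraliser \cite[Lemma 2.4]{tow}, so $C$ is abelian. \eop

\section{Decomposition results}

In characteristic zero the next statement is easy, because $[S,R]$ lies in the nilradical. That argument is not available in characteristic $p$.

\begin{propo}\label{p:ideal}
Let $L=S+R$ be a Lie $A$-algebra over any field of characteristic $p>0$, where $S$ is an isotropic subalgebra and $R$ is a solvable ideal. Then $Q=[S,R]$ is an ideal of $L$.
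\end{propo}
\pf By Lemmas \ref{l:amod}(i) and \ref{l:fit}, $R=Z_R(S)\dotplus Q$ and $Q=[S,Q]$ has no trivial composition factor. Both $S$ and $Z_R(S)$ normalise $Q$, so it suffices to prove that $Q^2\subseteq Q$. We use induction on $\dim L$. We may assume that $R\ne0$. Let $V\subseteq R$ be a minimal ideal of $L$. Then $Q+V$ is an ideal by induction, and by induction again we may assume that $L=S+Q+V$.

If $V^S=0$, then $V\subseteq Q$ and we are done. If $V^S=V$, then $Q=[S,Q]$ centralises $V$, so $V\cap(Q+V)^2=0$ by Theorem \ref{t:known}(i). Then $(Q+V)^2$ has no non-zero $S$-invariants, and so lies in $Q$.

Suppose, then, that $0\ne V^S\ne V$, and let $\rho$ be the representation of $L$ on $V$. We have $\rho(Q)\ne0$, since otherwise $V^S$ would be an ideal. Let $M$ be the last non-zero term of the derived series of $\rho(Q)$. It is an abelian ideal of $\rho(L)$. If $0\ne m\in M$, then $m^p$ commutes with $\rho(L)$, and $m^p\ne0$ since $V$ is an $A$-module. By Schur's Lemma, $m$ is invertible.

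Now extend scalars to the algebraic closure. Let $V=\sum V_\alpha$ and $M=\sum M_\alpha$ be the decompositions into simultaneous generalised eigenspaces of the central elements $x^q$ used in Lemma \ref{l:fit}. The summands are $S$-modules, $V_0=V^S$ and $M_0=0$. Also $M_\alpha V_\beta\subseteq V_{\alpha+\beta}$, because $x^q$ obeys the Leibniz rule.

The components of $m$ commute, and $m$ is invertible. So for some component $a\in M_\alpha$ no power of $a$ kills $V_0$. Let $V'$ be the Fitting one component of $a$. It is an $L$-submodule, as $a^p$ commutes with $\rho(L)$, and $V'_\alpha=aV'_0\ne0$. For $s\in S$ and $v\in V'_0$ we have $s(av)=[\rho(s),a]v$. Thus $s$ acts on $V'_\alpha$ as $[\rho(s),a]a^{-1}$. These operators commute with each other, since $M$ is abelian. As $S$ is perfect, it acts trivially on $V'_\alpha$, contradicting $\alpha\ne0$. \eop

\begin{lemma}\label{l:central}
Let $L$ be a perfect Lie $A$-algebra in characteristic $p>3$, and let $Z$ be a central ideal with $L/Z\cong sl_2(\Lambda)$, where $\Lambda$ is a product of finite extensions of $F$. Then $Z=0$.
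\end{lemma}
\pf Let $e,f,h$ be the standard basis of $sl_2$, and let $L_{-2},L_0,L_2$ be the generalised eigenspaces of a lift of $h$. The preimage $L_0$ of $\Lambda h$ is nilpotent, and so abelian. For $a\in\Lambda$ let $e(a)\in L_2$ and $f(a)\in L_{-2}$ be the unique lifts of $ae$ and $af$. Bracketing $[e(a),f(1)]\in L_0$ with a lift of $bh$ gives $[e(ab),f(1)]=[e(a),f(b)]$. Since $L$ is perfect, $L_0=[L_2,L_{-2}]=[L_2,f(1)]$. So $\dim\Lambda+\dim Z=\dim L_0\le\dim\Lambda$. \eop

\begin{theor}\label{t:split}
Every Lie $A$-algebra $L$ over a field satisfying $(*)$ splits over each term of its derived series.
\end{theor}
\pf Let $R$ be the radical. Write $L/R=\bar W\oplus(sl_2(\Lambda)\rtimes\bar B)$ as in Theorem \ref{t:ss}. Then $\bar S=\bar W\oplus sl_2(\Lambda)$ is isotropic. Let $S$ be a subalgebra of $L$ which is minimal subject to having image $\bar S$. It is perfect, and $Z=S\cap R$ lies in its Frattini ideal. That ideal is nilpotent \cite{frat}, so $Z$ is abelian. By Lemma \ref{l:fit}, $H^2(\bar S,Z/Z^S)=0$, so $S/Z^S$ splits over $Z/Z^S$. By minimality $Z=Z^S$. Thus $Z$ is central in $S$, and $S$ is isotropic.

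Put $Q=[S,R]$ and let $H$ be the normaliser of $S$ in $L$. Then $S\cap Q\subseteq Q^S=0$. Apply Lemma \ref{l:fit} to the $S$-module $L/S$. Its invariants are $H/S$. Its other summand is $(Q+S)/S$, because $S$ acts trivially on $L/(S+R)$. Hence
$$L=H\dotplus Q.$$
Now $Q$ is normalised by $H$, and is a subalgebra by Proposition \ref{p:ideal}. So $Q$ and $K=S\dotplus Q$ are ideals of $L$, and $K$ is perfect.

Let $B_1$ be the preimage of $\bar B$ in $H$. It is solvable, $H=S+B_1$ and $S\cap B_1=Z$. In particular $L/K$ is solvable, so $K=L^{(\infty)}$.

Let $W$ be the derived algebra of the preimage of $\bar W$ in $S$. It is a perfect ideal of $S$, and Lemma \ref{l:central} applied to $S/W$ gives $Z\subseteq W$. Since $[B_1,W]\subseteq S\cap R=Z$, we have $[B_1,W]=[B_1,W^2]\subseteq[Z,W]=0$. So $Z$ is central in $B_1$, and $Z\cap B_1^2=0$ by Theorem \ref{t:known}(i). Choose a subspace $B\supseteq B_1^2$ complementary to $Z$ in $B_1$. It is a subalgebra, and $L=K\dotplus B$.

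Finally $L^{(i)}=K\dotplus B^{(i)}$. A complement to $B^{(i)}$ in $B$, which exists by Theorem \ref{t:known}(i), is therefore a complement to $L^{(i)}$ in $L$. \eop

Over a perfect field there is a complement which all ideals respect.

\begin{theor}\label{t:std}
Let $F$ have characteristic zero, or be perfect of characteristic $p>3$ with $\cd F\le1$. Let $L$ be a Lie $A$-algebra over $F$ with nilradical $N$. Then
\begin{itemize}
\item[(i)] $L$ has a Levi subalgebra $S$ with $L^{(\infty)}=[S,L]$ and $L=L^{(\infty)}\dotplus Z_L(S)$; and
\item[(ii)] $L$ has a standard decomposition in which $A_{n-1}+\ldots+A_0=Z_L(S)$ and $Z(L^{(i)})=N\cap A_i$ for $i<n$.
\end{itemize}
\end{theor}
\pf (i) In characteristic $p$ use the previous proof. There $\bar W=\bar B=0$, so $Z=0$ and $S\cong sl_2(\Lambda)$ is a Levi subalgebra. In characteristic zero take any Levi subalgebra $S$. Then $Q=[S,R]\subseteq N$ is abelian, and $R=Z_R(S)\dotplus Q$ by Weyl's theorem.

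In both cases $Q$ and $K=S\dotplus Q$ are ideals, and $L=K\dotplus B$ with $B=Z_R(S)$. The $S$-module $K$ has no trivial composition factor. So $B=Z_L(S)$ and $K=[S,L]=L^{(\infty)}$.

(ii) The $S$-modules $K$ and $B$ have no composition factor in common. So $I=(I\cap K)\dotplus(I\cap B)$ for every ideal $I$ of $L$. Since $I\cap B$ is an ideal of $B$ and $L^{(i)}=K\dotplus B^{(i)}$, adjoining $K$ to the decomposition of $B$ in Theorem \ref{t:known}(i) gives a standard decomposition of $L$.

The abelian ideal $Z(L^{(i)})$ centralises $S$, so it lies in $N\cap Z(B^{(i)})\subseteq N\cap A_i$. Conversely, $N\cap A_i$ centralises $S$, and it centralises $B^{(i)}$ by Theorem \ref{t:known}(i). To see that it centralises $Q$, put $M=Q+N$. This is a solvable ideal with $M^2\subseteq Q$, so Theorem \ref{t:known}(i) gives $N\subseteq Q+Z(M)$. The projection onto $B$ along $K$ preserves the ideal $Z(M)$, whence $N\cap B\subseteq Z(M)$. \eop

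\section{Fields over which the decomposition fails}

\begin{ex}\label{e:br}
Let $F$ have any characteristic $p>0$, with $\cd F>1$. Then there is an $A$-algebra $L$ over $F$ which does not split over $L^{(2)}$, and for which $L^{(2)}$ is perfect with non-zero centre.
\end{ex}
Some finite extension $E$ of $F$ is the centre of a non-commutative division algebra of degree prime to $p$. Its elements of reduced trace zero form a perfect restricted Lie algebra $S$ over $E$. Each $s\in S$ is separable over $E$, and so is an $E$-linear combination of $s^p,s^{p^2},\ldots$. Hence $s$ satisfies a separable polynomial on every restricted module. In particular, restricted modules are $A$-modules and $S$ is an $A$-algebra.

Let $M$ be the augmentation ideal of the restricted enveloping algebra $u(S)$, as a left module. Then $SM=M$, because $S$ is perfect. The Hopf algebra $u(S)$ has a non-zero left integral $z$, so that $Sz=0$. If $z\notin M$, then $u(S)$ is semisimple \cite{ls}, which forces $S$ to be abelian \cite{hoch}. So $z\in M$.

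Now work over $F$. Make $V=M\dotplus Fw$ a module for $S\oplus Fb$ by
$$bm=m\quad(m\in M),\qquad bw=w+z,\qquad Sw=0.$$
An element $s+\lambda b$ is semisimple on $M$. It kills $w$ if $\lambda=0$, and is invertible on $V/M$ otherwise. So $V$ is an $A$-module, and $L=(S\oplus Fb)\ltimes V$ is an $A$-algebra by Lemma \ref{l:amod}. The ideal $L^{(2)}=S\ltimes M$ is perfect and has $z$ in its centre.

A complement to $L^{(2)}$ would have a basis $x=b+s+m$, $y=w+s'+m'$ with $[x,y]=y$. Then $[s,s']=s'$, so $(\ad s')^2s=0$ and hence $s'=0$. The equation $[x,y]=y$ now reads $sm'=-z$. But then $s^2m'=0\ne sm'$, which is impossible.

\begin{ex}\label{e:vir}
Let $E$ be a finite extension of a field $F$ of characteristic $p>3$, and let $a\in E\setminus E^p$. Then the Virasoro extension $\mathcal V$ of $\mathcal W(E,a)$ is a perfect $A$-algebra over $F$ with non-zero centre.
\end{ex}
For $f\in E(t)$, where $t^p=a$, write $f'=df/dt$, and let $\int f\in E$ be the coefficient of $t^{p-1}$ in $f$. Thus $\int f'=0$. The algebra is $\mathcal V=E(t)\dotplus Ez$, with $z$ central and
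$$[f,g]=fg'-f'g+\Big(\int fg'''\Big)z.$$
The last term is the usual Gelfand--Fuks cocycle. The algebra $\mathcal V$ is perfect, since $[e_{-2},e_2]-2[e_{-1},e_1]=6a^{-1}z$.

If $f\ne0$ and $fg'=f'g$, then $g\in Ef$. A non-zero nilpotent $F$-subalgebra of $\mathcal V/Ez$ has a non-zero central element $f$, and so lies in $Ef$. As $Ef+Ez$ is abelian, $\mathcal V$ is an $A$-algebra.

\begin{ex}\label{e:two}
Let $F$ have characteristic $p>3$, with $[F:F^p]>p$. Then there is an $A$-algebra $L$ over $F$ which does not split over $L^{(2)}$.
\end{ex}
Choose $p$-independent elements $a,c\in F$, and put $E=F(u)$ with $u^p=c$. Then $a\notin E^p$, so we can form $\mathcal V$ as above. The $F$-derivation $b=u\,\partial/\partial u$ of $E(t)$ commutes with $d/dt$ and with $\int$. It therefore acts on $\mathcal V$ as a derivation, with $b(\lambda z)=b(\lambda)z$. Put
$$L=Fb\ltimes(\mathcal V\oplus Fw),\qquad [b,w]=w+uz.$$
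Then $L^{(2)}=\mathcal V$.

Let $\beta=b+\ad g$ on $\mathcal V$, where $g\in E(t)$. We claim that, for $x\in\mathcal V$,
\begin{equation}\label{eq:gv}
\beta x\in Ez\quad\hbox{implies}\quad\beta x\in b(E)z.
\end{equation}
We may assume that $x=f\in E(t)$ is non-zero. With $h=g/f$, the hypothesis says that $b(f)=h'f^2$, and then $\beta x=(\int gf''')z$. Integration by parts gives
$$\int gf'''=-\int h'\Big(ff''-\frac{(f')^2}2\Big)=\int\Big(\frac{(f')^2}{2f^2}-\frac{f''}f\Big)b(f)=b\Big(\int\frac{(f')^2}{2f}\Big),$$
which proves (\ref{eq:gv}).

Let $U$ be a nilpotent subalgebra of $L$. Then $U_0=U\cap(\mathcal V\oplus Fw)$ is abelian. Suppose that $U\ne U_0$, and write $U=Fy+U_0$ with $y\in b+\mathcal V+Fw$. As $y$ acts as the identity on $(\mathcal V+Fw)/\mathcal V$, we have $U_0\subseteq\mathcal V$. On $\mathcal V$ the element $y$ acts as some $\beta$, and $\beta$ is nilpotent on $U_0$.

If $U_0\subseteq Ez$, then $\beta U_0=0$, since $b$ is diagonalisable on $E$. Otherwise choose $x\in U_0\setminus Ez$ with $\beta x\in Ez$. Then $U_0\subseteq Ex+Ez$. By (\ref{eq:gv}) some $x_1\in x+Ez$ has $\beta x_1=0$. So $\beta(\lambda x_1+\mu z)=b(\lambda)x_1+b(\mu)z$, and $\beta$ is diagonalisable on $Ex+Ez$. Again $\beta U_0=0$. Hence $L$ is an $A$-algebra.

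A complement to $\mathcal V$ would contain elements $b+x_0$ and $w+x$, with $x_0,x\in\mathcal V$, whose bracket is $w+x$. Putting $\beta=b+\ad x_0$, this says that $\beta x-x=-uz$, that is, $\beta(u^{-1}x)=-z$. This contradicts (\ref{eq:gv}), because $b(E)=Fu+\ldots+Fu^{p-1}$.

\bigskip
\noindent{\it Proof of Theorem \ref{t:A}.} Assume (i), and let $z\in Z(L)\cap L^2$. Take a standard decomposition of $L\oplus Fw$. The one-dimensional ideals $Fw$ and $F(w+z)$ are not contained in $L^2$, so both lie in $A_0$. Then $z\in A_0\cap L^2=0$, which gives (ii). Examples \ref{e:br} and \ref{e:vir} show that (ii) implies (iii), and Theorem \ref{t:std} shows that (iii) implies (i). \eop

\noindent{\it Proof of Theorem \ref{t:B}.} Combine Theorem \ref{t:split} with Examples \ref{e:br} and \ref{e:two}. \eop

\section{Solvable $A$-algebras over a field that is not algebraically closed}

It remains to ask how many summands a standard decomposition can have. In characteristic zero $n\le2$, and over an algebraically closed field $n\le3$, by Theorem \ref{t:known}(ii). Over no other field is there a bound.

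\begin{lemma}\label{l:inv}
Let $F$ have characteristic $p>0$ and not be algebraically closed. Then every Lie algebra $L$ over $F$ has a non-zero module on which all non-zero elements of $L$ act invertibly.
\end{lemma}
\pf There are algebraic elements of arbitrarily large degree over $F$. If $F$ is imperfect, take $p$-power roots of an element outside $F^p$. If $F$ is perfect, a bound on the degrees would make its algebraic closure a finite extension, contrary to the Artin--Schreier theorem.

The infinite-dimensional algebra $U(L)$ is a domain, and is free of finite rank over a central polynomial subalgebra $C=F[z_1,\ldots,z_m]$ \cite[Chapters V, VI]{jac}. For $0\ne x\in L$, the determinant $\Delta_x\in C$ of left multiplication by $x$ is non-zero. The matrix of this map is linear in $x$, so there is an integer $c$ exceeding the degrees of all the $\Delta_x$.

Choose $\theta$ algebraic of degree at least $c^m$ over $F$, and map $C$ to $F(\theta)$ by $z_i\mapsto\theta^{c^{i-1}}$. Distinct monomials of degree less than $c$ go to distinct powers $\theta^j$ with $j<c^m$. So no $\Delta_x$ goes to zero, and $U(L)\otimes_CF(\theta)$ is the required module. \eop

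\noindent{\it Proof of Theorem \ref{t:C}.} Start from a one-dimensional algebra. Given a solvable $A$-algebra $L$ of derived length $n\ge1$, let $V$ be as in Lemma \ref{l:inv}. It is an $A$-module, so $L\ltimes V$ is an $A$-algebra by Lemma \ref{l:amod}. Since $L^{(i)}V=V$ for $i<n$, we have $(L\ltimes V)^{(i)}=L^{(i)}\dotplus V$ for $i\le n$. So $L\ltimes V$ has derived length $n+1$. \eop

\end{document}
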